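\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Lloc}{L^2_{\mathrm{loc}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Intersection local time and the Rosenblatt process:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bojdecki, Gorostiza and Talarczyk showed that the signed sum of the intersection local times in a Poisson system of charged $\alpha$-stable particles, $1/2<\alpha<1$, converges functionally, after normalization, to the Rosenblatt process. We give a short, self-contained proof of this theorem. Dividing the line into cells turns the sum into a quadratic form in finitely many occupation times, and one second moment identity controls the error. No white noise analysis is needed.

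\medskip\noindent
\textbf{Keywords:} Rosenblatt process, intersection local time, particle system, quadratic form.

\noindent
\textbf{MSC:} Primary 60G18; Secondary 60F17.
\end{abstract}

\section{Introduction}

The Rosenblatt process goes back to an example of Rosenblatt \cite{R} and to the work of Taqqu \cite{T1}, where it is the limit of centered sums of squares of a Gaussian sequence with slowly decaying correlations. It is selfsimilar, has stationary increments, and is not Gaussian. A survey is given in \cite{T2}.

Bojdecki, Gorostiza and Talarczyk \cite{BGT} found that this process also describes encounters between particles. Let the particles start from the points $x_j$ of a Poisson process on $\R$ with Lebesgue intensity, follow independent standard symmetric $\alpha$-stable motions $x_j+\rho^j$, and carry independent symmetric charges $\sigma_j=\pm1$. Put
\begin{equation}\label{eq:xiT}
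\xi^T_t=\frac1T\sum_{j\ne k}\sigma_j\sigma_k
\langle\Lambda(x_j+\rho^j,x_k+\rho^k;T),\one_{[0,t]}\rangle,\qquad t\ge0,
\end{equation}
where $\Lambda(\cdot,\cdot\,;T)$ is the intersection local time up to time $T$. The main theorem of \cite{BGT} (Theorem 3.5 there) says that for $1/2<\alpha<1$ the process $\xi^T$ converges in law in $C([0,\tau])$, as $T\to\infty$, to a multiple of the Rosenblatt process with parameter $\alpha$.

The proof in \cite{BGT} follows the approach of Adler and Epstein \cite{AE} and works with random tempered distributions. It uses convergence of the occupation field from \cite{BGT2} and estimates on intersection local time from \cite{BT}. It then passes to Wick products, removes two mollifications through six limit relations, and identifies the limit by counting Feynman graphs. Treszczotko \cite{Tr} extended the convergence of finite-dimensional distributions to Hermite processes and to the non-symmetric Rosenblatt process. He kept the scheme based on Wick products, but identified the limits by means of multiple Wiener--It\^o integrals. We know of no proof along other lines.

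Our aim is to prove the theorem of \cite{BGT}, including the existence of all the objects in \eqref{eq:xiT}, by elementary means. The argument can be summarized as follows.

We count two particles as meeting when they visit the same cell of length $1/n$. The double sum in \eqref{eq:xiT} then becomes a finite sum of squares minus its diagonal part. An exact formula for second moments (Lemma \ref{l:ilt}) bounds the error of this replacement. The same formula gives the existence of the intersection local time, and tightness. For fixed $n$ and $T\to\infty$, a finite-dimensional central limit theorem turns the sum of squares into a Gaussian quadratic form. As $n\to\infty$, the cumulants of this form converge to those that define the Rosenblatt process (Proposition \ref{p:steps}). The multiplicative constant comes out explicitly (Theorem \ref{t:main}).

The individual devices are classical. Approximation of a degenerate symmetric statistic by one with a finite rank kernel is the method of Rubin and Vitale \cite{RV} and of Dynkin and Mandelbaum \cite{DM}. Second moment constructions of intersection local time go back to \cite{Dy,GHR}, and second moments for the present system are bounded by means of the Riesz kernel in \cite{Tr}. Occupation times of small cells are used in place of local times in \cite{KS}, for example. The computation of cumulants as traces is that of \cite{R,T1}, and tightness is deduced from the same increment bound as in \cite{BGT}. Our contribution is to apply the cell approximation directly to \eqref{eq:xiT}, with an error formula that makes the rest of the machinery unnecessary. No result of \cite{BGT,BGT2,BT,Tr} is used.

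Section 2 collects the background. Section 3 contains the statements, Section 4 some comments, and Section 5 the proofs.

Throughout, $1/2<\alpha<1$, and we use the following notation:\\
$\B$: the bounded Borel functions on $\R$ with bounded support,\\
$\Lloc$: the locally square integrable functions on $\R^2$, with convergence in $L^2$ on bounded sets,\\
$(\varphi\otimes\psi)(a,b)=\varphi(a)\psi(b)$,\\
$\Rightarrow$: convergence in law.

\section{Background}

\subsection{The Rosenblatt process}

For $\psi\in\B$, $F\in\Lloc$ and $r\ge2$, let
\[
R_r(\psi,F)=\int_{\R^r}\psi(a_1)\cdots\psi(a_r)\,
F(a_1,a_2)F(a_2,a_3)\cdots F(a_r,a_1)\,da_1\cdots da_r .
\]
The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cycle}
\int_{\R^r}|F_1(a_1,a_2)F_2(a_2,a_3)\cdots F_r(a_r,a_1)|\,da_1\cdots da_r
\le\|F_1\|_2\cdots\|F_r\|_2 .
\end{equation}
By multilinearity, $F\mapsto R_r(\psi,F)$ is therefore continuous on $\Lloc$.

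The Rosenblatt process $\xi$ with parameter $\alpha$ is the continuous process with the following finite-dimensional distributions (see \cite{T1,T2}; this is also the description used in \cite{BGT}). If
\begin{equation}\label{eq:psi}
\psi=\theta_1\one_{[0,t_1)}+\dots+\theta_d\one_{[0,t_d)},
\end{equation}
then $\xi_\psi:=\theta_1\xi_{t_1}+\dots+\theta_d\xi_{t_d}$ has mean zero and cumulants
\begin{equation}\label{eq:cum}
\kappa_r(\xi_\psi)=2^{r-1}(r-1)!\,R_r\big(\psi,\,s_\alpha|a-b|^{\alpha-1}\big),
\quad r\ge2,\qquad s_\alpha=\sqrt{\alpha(2\alpha-1)/2}.
\end{equation}
Here $|a-b|^{\alpha-1}\in\Lloc$ because $\alpha>1/2$. By \eqref{eq:cycle}, $|\kappa_r(\xi_\psi)|\le r!\,C^r$ for some constant $C$, so the law of $\xi_\psi$ is determined by its moments.

\subsection{The particle system}

Let $\rho$ be the L\'evy process with $Ee^{iz\rho_s}=e^{-s|z|^\alpha}$, and let $p_s$ be the density of $\rho_s$. Its potential kernel is the Riesz kernel:
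\begin{equation}\label{eq:G}
G(a,b):=2\int_0^\infty p_s(b-a)\,ds=c_\alpha|a-b|^{\alpha-1},
\qquad c_\alpha=\frac2\pi\,\Gamma(1-\alpha)\sin\frac{\pi\alpha}2 .
\end{equation}
Let $P_x$ be the law of the path $x+\rho$, and let $m=\int_\R P_x\,dx$. The paths $\eta^j=x_j+\rho^j$ form a Poisson process with intensity $m$, and the charges are independent of them. We use the standard Poisson formulas (see \cite{LP}). For $F\ge0$ and $h\in L^1(m)$,
\begin{gather}
E\sum_{j\ne k}F(\eta^j,\eta^k)=\int F\,d(m\otimes m),\label{eq:mecke}\\
E\sum_jh(\eta^j)=\int h\,dm,\qquad \Var\sum_jh(\eta^j)=\int h^2\,dm,\label{eq:camp}\\
E\exp\Big\{i\sum_j\sigma_jh(\eta^j)\Big\}=\exp\int(\cos h-1)\,dm.\label{eq:exp}
\end{gather}

Two facts about a single path will be needed. Both come from the Markov property and the invariance of Lebesgue measure. First, fix $T>0$ and let $\mu$ be $m$ or some $P_x$. Then
\begin{equation}\label{eq:second}
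\int\!\int_0^T\!\!\int_0^TF(\eta_u,\eta_v)\,du\,dv\,\mu(d\eta)=\int_{\R^2}F\,q_\mu,
\qquad F\ge0,
\end{equation}
with a density $q_\mu\in\Lloc$. Indeed, splitting into $u<v$ and $v<u$, we find
\[
q_{P_x}(a,b)\le\tfrac14\big(G(x,a)+G(x,b)\big)G(a,b),
\]
and
\[
q_m=TG_T,\qquad G_T(a,b):=2\int_0^T\Big(1-\frac sT\Big)p_s(b-a)\,ds .
\]
By \eqref{eq:G} and dominated convergence,
\begin{equation}\label{eq:GT}
0\le G_T\le G,\qquad G_T\to G\quad\text{in }\Lloc\quad\text{as }T\to\infty .
\end{equation}

Second, let $L_\varphi(\eta)=\int_0^T\varphi(\eta_u)\,du$ for $\varphi\in\B$. Ordering the four time variables, and integrating over the last three up to infinity, we get
\begin{equation}\label{eq:fourth}
\int L_\varphi^4\,dm\le4!\,T\,\|\varphi\|_1
\Big(\sup_a\frac12\int_\R G(a,b)|\varphi(b)|\,db\Big)^3=C(\varphi)\,T .
\end{equation}
The constant $C(\varphi)$ is finite, since $|a|^{\alpha-1}$ is integrable near $0$ and bounded away from $0$.

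\subsection{Intersection local time}

By an \emph{averaging kernel of range $\delta$} we mean a bounded, symmetric Borel function $A\ge0$ on $\R^2$ such that $\int A(a,a')\,da'=1$ for all $a$, and $A(a,a')=0$ for $|a-a'|>\delta$. For $\psi\in\B$ and paths $\eta,\eta'$, put
\begin{equation}\label{eq:LA}
\Lambda^A_\psi(\eta,\eta')=\int_0^T\!\!\int_0^T\psi(\eta_u)A(\eta_u,\eta'_v)\,du\,dv .
\end{equation}
The dependence on $T$ is suppressed, as in $L_\varphi$ and $q_\mu$.

In \cite{BGT}, the variable $\langle\Lambda(x+\rho^1,y+\rho^2;T),\psi\rangle$ for a step function $\psi$ is the $L^2(P_x\otimes P_y)$-limit of \eqref{eq:LA} as $\varepsilon\to0$, for the kernels
\[
A(a,a')=\varepsilon^{-1}f\big((a'-a)/\varepsilon\big),
\]
where $f$ is a smooth symmetric probability density with compact support. We shall also use the \emph{cell kernels}
\[
\Pi^n(a,a')=n\sum_{l\in\mathbb Z}\one_{I_l}(a)\one_{I_l}(a'),
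\qquad I_l=\Big[\frac ln,\frac{l+1}n\Big).
\]

An averaging kernel acts on either variable of a function $q\in\Lloc$:
\[
A_1q(a,b)=\int A(a,a')q(a',b)\,da',\qquad A_2q(a,b)=\int A(b,b')q(a,b')\,db' .
\]
These operators are contractions of $L^2(\R^2)$, by Jensen's inequality and the symmetry of $A$. As the range tends to $0$, they converge to the identity $I$ on continuous functions with compact support, hence strongly on $L^2(\R^2)$. On a bounded set, $A_1B_2q$ depends only on the values of $q$ in a bounded neighborhood of that set. Hence, for $q\in\Lloc$,
\begin{equation}\label{eq:approx}
A_1B_2q\to A_1q,\quad B_2q,\quad q\qquad\text{in }\Lloc
\end{equation}
when, respectively, the range of $B$, the range of $A$, or both ranges tend to $0$.

\section{Particle picture for the Rosenblatt process}

The first lemma constructs the intersection local time and contains the identity on which the proof rests.

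\begin{lem}\label{l:ilt}
Let $T>0$, $\psi\in\B$, and let each of $\mu,\nu$ be $m$ or some $P_x$. Along all sequences of averaging kernels $A$ with ranges tending to $0$, the functions $\Lambda^A_\psi$ converge in $L^2(\mu\otimes\nu)$ to one and the same limit $\Lambda_\psi$. Write $\Lambda^I_\psi=\Lambda_\psi$ and $I_1=I_2=I$. If each of $A,B$ is an averaging kernel or $I$, then
\begin{equation}\label{eq:key}
\int\Lambda^A_\psi\,\Lambda^B_\psi\,d(\mu\otimes\nu)
=\int_{\R^2}(\psi\otimes\psi)\,q_\mu\,A_1B_2q_\nu .
\end{equation}
\end{lem}

For $\mu=P_x$ and $\nu=P_y$, the limit is $\langle\Lambda(x+\rho^1,y+\rho^2;T),\psi\rangle$. The limit for $\mu=\nu=m$ is a jointly measurable version of these variables for almost every $(x,y)$, because convergence in $L^2(m\otimes m)$ implies, along a subsequence, convergence in $L^2(P_x\otimes P_y)$ for almost every $(x,y)$. By \eqref{eq:mecke}, sets of $m\otimes m$-measure zero do not affect sums over pairs of particles. So, with
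\[
S(F)=\sum_{j\ne k}\sigma_j\sigma_kF(\eta^j,\eta^k),\qquad
\xi^T_\psi=\frac1TS(\Lambda_\psi),
\]
the variable $\xi^T_t$ in \eqref{eq:xiT} is $\xi^T_\psi$ for $\psi=\one_{[0,t]}$. The function $\Lambda_\psi$ is linear in $\psi$, and by \eqref{eq:key} it does not change when $\psi$ is modified on a Lebesgue null set. Put
\begin{equation}\label{eq:K}
K=\frac{c_\alpha}{s_\alpha}
=\frac2\pi\,\Gamma(1-\alpha)\sin\frac{\pi\alpha}2\,\sqrt{\frac2{\alpha(2\alpha-1)}} .
\end{equation}

\begin{lem}\label{l:sum}
For $F\in L^2(m\otimes m)$, the series $S(F)$ converges unconditionally in $L^2$, and
\begin{equation}\label{eq:S}
ES(F)^2\le2\int F^2\,d(m\otimes m).
\end{equation}
In particular, $\xi^T$ is well defined. It satisfies
\begin{equation}\label{eq:incr}
E(\xi^T_t-\xi^T_s)^2\le K^2|t-s|^{2\alpha},\qquad s,t\ge0,\quad T>0,
\end{equation}
and it has a continuous modification.
\end{lem}

We now pass to cells. Let $\psi$ be as in \eqref{eq:psi} with rational $t_1,\dots,t_d$, and let $n$ run through the positive integers for which $nt_1,\dots,nt_d$ are integers. Then $\psi=\sum_l\psi_l\one_{I_l}$, where here and below $l$ ranges over the finite set $0\le l<n\max(t_1,\dots,t_d)$. With $L_l=L_{\one_{I_l}}$, we have
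\[
\Lambda^{\Pi^n}_\psi(\eta,\eta')=n\sum_l\psi_lL_l(\eta)L_l(\eta').
\]
Adding and subtracting the terms with $j=k$ gives
\begin{equation}\label{eq:square}
\xi^{T,n}_\psi:=\frac1TS\big(\Lambda^{\Pi^n}_\psi\big)
=n\sum_l\psi_l\big((X^T_l)^2-V^T_l\big),
\end{equation}
where
\[
X^T_l=\frac1{\sqrt T}\sum_j\sigma_jL_l(\eta^j),\qquad
V^T_l=\frac1T\sum_jL_l(\eta^j)^2 .
\]
The rearrangement is legitimate: $E\sum_jL_l(\eta^j)=T/n$, so all these series converge absolutely a.s.

Let $(X_l)$ be a centered Gaussian vector with covariance matrix
\[
Q_{ll'}=\int_{I_l\times I_{l'}}G .
\]
This matrix is nonnegative definite, being the limit of the Gram matrices $T^{-1}\int L_lL_{l'}\,dm$ by \eqref{eq:second} and \eqref{eq:GT}. The Gaussian counterpart of \eqref{eq:square} is
\[
\zeta^n_\psi=n\sum_l\psi_l\,(X_l^2-Q_{ll}).
\]

\begin{prop}\label{p:steps}
For $\psi$ and $n$ as above,
\begin{itemize}
\item[(a)] $\lim_{n\to\infty}\limsup_{T\to\infty}E(\xi^T_\psi-\xi^{T,n}_\psi)^2=0$;
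\item[(b)] $\xi^{T,n}_\psi\Rightarrow\zeta^n_\psi$ as $T\to\infty$, for each fixed $n$;
\item[(c)] $\zeta^n_\psi\Rightarrow K\xi_\psi$ as $n\to\infty$.
\end{itemize}
\end{prop}

The theorem of \cite{BGT} follows from this proposition and \eqref{eq:incr}.

\begin{thm}\label{t:main}
Let $1/2<\alpha<1$, let $\xi$ be the Rosenblatt process with parameter $\alpha$, and let $K$ be given by \eqref{eq:K}. For every $\tau>0$,
\[
\xi^T\Rightarrow K\xi\quad\text{in }C([0,\tau])\quad\text{as }T\to\infty .
\]
\end{thm}

\section{Additional comments}

\subsection{Quadratic variation of fractional Brownian motion}

Up to a constant factor, the $X_l$ are the increments over the cells $I_l$ of a fractional Brownian motion with Hurst parameter $(1+\alpha)/2>3/4$. Thus $\zeta^n_\psi$ is its renormalized quadratic variation, and Proposition \ref{p:steps}(c) is a case of Taqqu's theorem \cite{T1}; see also \cite{NNT}. We include the few lines of its proof for completeness. Formula \eqref{eq:square} shows that the particle picture and Taqqu's construction involve the same sum of squares. The omission of the terms $j=k$ in \eqref{eq:xiT} supplies the centering.

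\subsection{What is used about the motion}

Stability enters only through \eqref{eq:G} and its consequences \eqref{eq:second}--\eqref{eq:fourth}. The condition $\alpha<1$ makes $G$ finite off the diagonal, and $\alpha>1/2$ makes it locally square integrable. The intersection local time itself is needed only in $L^2$. The single higher moment in the proof, \eqref{eq:fourth}, concerns the ordinary occupation time of one particle.

\section{Proofs}

\noindent\textbf{Proof of Lemma \ref{l:ilt}.}
Let $A,B$ be averaging kernels. By \eqref{eq:LA},
\[
\Lambda^A_\psi\Lambda^B_\psi(\eta,\eta')
=\int_{[0,T]^4}\psi(\eta_u)\psi(\eta_s)\,A(\eta_u,\eta'_v)\,B(\eta_s,\eta'_w)\,du\,ds\,dv\,dw .
\]
Applying \eqref{eq:second} to $\eta$ and to $\eta'$, we obtain
\[
\int\Lambda^A_\psi\Lambda^B_\psi\,d(\mu\otimes\nu)
=\int_{\R^4}\psi(a)\psi(b)\,A(a,a')B(b,b')\,q_\mu(a,b)\,q_\nu(a',b')\,da\,db\,da'\,db',
\]
which is \eqref{eq:key}. Fubini's theorem applies because $\psi(a)\psi(b)A(a,a')B(b,b')$ is bounded with bounded support, and $q_\mu,q_\nu$ are locally integrable.

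The function $(\psi\otimes\psi)q_\mu$ is in $L^2(\R^2)$ and has bounded support. So, by \eqref{eq:approx}, the right side of \eqref{eq:key} tends to the finite number $\int(\psi\otimes\psi)q_\mu q_\nu$ as both ranges tend to $0$. Expanding the square, we see that
\[
\int(\Lambda^A_\psi-\Lambda^B_\psi)^2\,d(\mu\otimes\nu)\to0 .
\]
Hence the limit $\Lambda_\psi$ exists and does not depend on the kernels. Finally, letting one or both ranges tend to $0$ in \eqref{eq:key} and using \eqref{eq:approx}, we obtain the cases where $A$ or $B$ is $I$. \qed

\bigskip
\noindent\textbf{Proof of Lemma \ref{l:sum}.}
Given the paths, the products $\sigma_j\sigma_k$, $j<k$, are orthonormal, and each occurs at most twice in $S(F)$. Hence, for any finite set $J$ of pairs $(j,k)$ with $j\ne k$,
\[
E\Big(\sum_{(j,k)\in J}\sigma_j\sigma_kF(\eta^j,\eta^k)\Big)^2
\le2E\sum_{(j,k)\in J}F(\eta^j,\eta^k)^2 .
\]
By \eqref{eq:mecke}, the right side summed over all pairs is $2\int F^2\,d(m\otimes m)<\infty$. This gives unconditional convergence and \eqref{eq:S}.

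For $s<t$, take $F=T^{-1}\Lambda_\psi$ with $\psi=\one_{(s,t]}$. By \eqref{eq:S}, by \eqref{eq:key} with $A=B=I$ and $\mu=\nu=m$, and by \eqref{eq:GT},
\[
E(\xi^T_t-\xi^T_s)^2\le2\int_{(s,t]^2}G_T^2\le2\int_{(s,t]^2}G^2
=\frac{2c_\alpha^2}{\alpha(2\alpha-1)}(t-s)^{2\alpha}=K^2(t-s)^{2\alpha}.
\]
Since $2\alpha>1$, Kolmogorov's criterion yields a continuous modification. \qed

\bigskip
\noindent\textbf{Proof of Proposition \ref{p:steps}.}
(a) Apply \eqref{eq:S} to $F=T^{-1}(\Lambda_\psi-\Lambda_\psi^{\Pi^n})$, expand the square, and use \eqref{eq:key} with $\mu=\nu=m$ and $A,B\in\{I,\Pi^n\}$. This gives
\[
E(\xi^T_\psi-\xi^{T,n}_\psi)^2
\le2\int_{\R^2}(\psi\otimes\psi)\,G_T\,(I-\Pi^n_1)(I-\Pi^n_2)G_T .
\]
For fixed $n$, the operator $(I-\Pi^n_1)(I-\Pi^n_2)$ is continuous on $\Lloc$. By \eqref{eq:GT}, the right side therefore converges, as $T\to\infty$, to
\[
2\int_{\R^2}(\psi\otimes\psi)\,G\,(I-\Pi^n_1)(I-\Pi^n_2)G .
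\]
By \eqref{eq:approx}, this tends to $0$ as $n\to\infty$.

\smallskip
(b) Let $\varphi=\sum_lz_l\one_{I_l}$ with real $z_l$. We use \eqref{eq:exp}, the inequality $|\cos y-1+y^2/2|\le y^4$, and then \eqref{eq:second} and \eqref{eq:fourth}:
\[
\log E\exp\Big\{i\sum_lz_lX^T_l\Big\}
=\int\Big(\cos\frac{L_\varphi}{\sqrt T}-1\Big)dm
=-\frac12\int_{\R^2}(\varphi\otimes\varphi)\,G_T+O(1/T).
\]
By \eqref{eq:GT}, this tends to $-\frac12\sum_{l,l'}z_lz_{l'}Q_{ll'}$. Hence $(X^T_l)\Rightarrow(X_l)$. Next, by \eqref{eq:camp} and \eqref{eq:second}--\eqref{eq:fourth},
\[
EV^T_l=\int_{I_l\times I_l}G_T\to Q_{ll},\qquad
\Var V^T_l=\frac1{T^2}\int L_l^4\,dm=O(1/T).
\]
So $V^T_l\to Q_{ll}$ in probability, and (b) follows from \eqref{eq:square} and Slutsky's lemma.

\smallskip
(c) Let $D$ be the diagonal matrix with entries $n\psi_l$, and let $\lambda_l$ be the eigenvalues of the symmetric matrix $Q^{1/2}DQ^{1/2}$. Then $\zeta^n_\psi$ has the law of $\sum_l\lambda_l(Z_l^2-1)$, with independent standard normal $Z_l$. It has mean zero, and for $r\ge2$,
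\[
\kappa_r(\zeta^n_\psi)=2^{r-1}(r-1)!\sum_l\lambda_l^r=2^{r-1}(r-1)!\,\tr\big((DQ)^r\big).
\]
The function $\Pi^n_1\Pi^n_2G$ is equal to $n^2Q_{ll'}$ on $I_l\times I_{l'}$, and each cell has length $1/n$. Hence
\[
\tr\big((DQ)^r\big)
=n^r\sum_{l_1,\dots,l_r}\psi_{l_1}\cdots\psi_{l_r}\,Q_{l_1l_2}Q_{l_2l_3}\cdots Q_{l_rl_1}
=R_r(\psi,\Pi^n_1\Pi^n_2G).
\]
By \eqref{eq:approx} and the continuity of $R_r(\psi,\cdot)$, this tends to $R_r(\psi,G)$. Since $G(a,b)=Ks_\alpha|a-b|^{\alpha-1}$, formula \eqref{eq:cum} shows that $\kappa_r(\zeta^n_\psi)\to\kappa_r(K\xi_\psi)$ for every $r$. The law of $K\xi_\psi$ is determined by its moments, so (c) follows by the method of moments. \qed

\bigskip
\noindent\textbf{Proof of Theorem \ref{t:main}.}
For $\psi$ and $n$ as in Proposition \ref{p:steps},
\[
\big|Ee^{i\xi^T_\psi}-Ee^{iK\xi_\psi}\big|
\le E\big|\xi^T_\psi-\xi^{T,n}_\psi\big|
+\big|Ee^{i\xi^{T,n}_\psi}-Ee^{i\zeta^n_\psi}\big|
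+\big|Ee^{i\zeta^n_\psi}-Ee^{iK\xi_\psi}\big| .
\]
Let $T\to\infty$ and then $n\to\infty$. The three terms vanish by (a), (b) and (c), respectively. As $\theta_1,\dots,\theta_d$ are arbitrary, the finite-dimensional distributions of $\xi^T$ at rational times converge to those of $K\xi$.

Continuous processes that start at $0$ and satisfy $E(Y_t-Y_s)^2\le C|t-s|^\beta$, with common constants $C$ and $\beta>1$, form a tight family in $C([0,\tau])$ \cite[Theorem 12.3]{Bi}. By \eqref{eq:incr}, this applies to $(\xi^T)_{T>0}$. A law on $C([0,\tau])$ is determined by its finite-dimensional distributions at rational times, so every limit point as $T\to\infty$ is the law of $K\xi$. \qed

\end{document}
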